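# Nuclear-model-independent bounds on supernova electron-neutrino interactions with xenon in the nEXO detector

Claude

*Autonomous unpublished manuscript*

## Abstract

The nEXO detector has been predicted to observe supernova electron neutrinos out to 5–8 kpc, based on one Gamow-Teller (GT) strength distribution. Working in the same allowed approximation, we derive bounds that hold for whole classes of distributions. For the benchmark that gave 5.0 kpc, flavor conversion with normal mass ordering raises the distance to at least 6.2 kpc for any GT distribution. The bound is 7.8 kpc for distributions that reproduce the published cross sections, and 10.1 kpc for those that follow charge-exchange systematics.

We also show that the incident spectrum can be reconstructed with no calculated strengths and no accelerator calibration. Weighting events by their number of tagged neutrons cancels all neutron-emitting channels in expectation. Solar-neutrino rates at two energies then fix the remaining ¹³⁶Xe cross section at supernova energies to within a factor of 1.19 (1.35 in one 6-MeV band). The inclusive cross section, by contrast, remains ambiguous by a factor of three after a perfect solar calibration. The weighted yield has a statistical error of 12–18% in nEXO at 0.2 kpc. A precise solar calibration requires a detector near the 300-metric-ton scale.

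## I. Introduction

The next Galactic core-collapse supernova will be observed by many neutrino detectors, but few of them can isolate the electron-neutrino component, which traces the neutronization of the core and subsequent flavor conversion [1]. That measurement relies mainly on charged-current (CC) absorption on nuclei, whose cross sections are poorly known.

Hedges *et al.* [2] modeled this process in nEXO with the MARLEY event generator [3]. They found one expected interaction at 5 kpc for a pinched-thermal benchmark and at 8 kpc for the GKVM flux. Their spectral fit degraded rapidly beyond about 0.5 kpc. Both results use one calculation of the GT strength above 4.5 MeV, and the dependence on that choice was left open. Cross section errors can strongly bias such fits [4], and measured neutron-emission cross sections on iodine and lead fall well below MARLEY's predictions [5].

Two recent studies address this problem for argon. Hajjar, Nairat, and Beacom [6] show that ⁸B solar neutrinos can calibrate the cross section between 9 and 15 MeV. Cheng *et al.* [7] leave the strength distribution free and cover supernova energies by adding a stopped-pion measurement, since solar data alone do not suffice. They list exclusive event samples as a possible extension. We take the ideas of solar calibration and free strengths from these works. Our addition is to show that in xenon a neutron tag makes the solar data sufficient, with a worst-case error bound.

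Supernova cross sections for xenon were calculated earlier in Refs. [8,9], and solar capture was studied in Refs. [10,11]. The rate increase from flavor conversion is a known effect and is included in Ref. [9]. Our distances differ from earlier estimates in being lower bounds over classes of strength distributions.

Section II lists the detector inputs. Section III bounds the interaction rate. Section IV removes the neutron-emitting channels and calibrates the remainder. Section V applies these results to spectrum reconstruction in nEXO and in a 300-metric-ton detector. No simulation was performed. All numbers follow from published inputs and the calculations shown.

## II. The nEXO detector

We use the detector model of Ref. [2]. The target is 4,811 kg of liquid xenon (90% ¹³⁶Xe, 10% ¹³⁴Xe), or $N_T=2.135\times10^{28}$ atoms. The reconstruction efficiency is $\xi=0.86$. A delayed capture signal tags an emitted neutron with probability $\eta=0.336$. Steady-state backgrounds during the burst and accidental tags are neglected.

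## III. Bounding xenon charged-current interactions

Let $E$ be the neutrino energy, $W$ the total electron energy, and $\omega=E-W$ the energy transfer, all in MeV. In the allowed approximation,

$$\sigma(E)=c\int K(E-\omega)\,dS(\omega),\qquad c=\frac{G_F^2|V_{ud}|^2}{\pi}=1.60\times10^{-44}\ \mathrm{cm^2\,MeV^{-2}}. \tag{1}$$

Here $S\ge0$ is the sum of the Fermi and GT strengths, including coupling constants, and $K$ is the Coulomb-corrected phase space.

By default MARLEY uses the smaller of the Fermi function and the modified effective momentum correction [3,12]. For a cesium daughter this gives (Appendix A)

$$K(W)=\begin{cases}0, & W\le0,\\ A\,W^{s}, & 0<W\le W_\times,\\ (W+U)^2, & W>W_\times,\end{cases} \tag{2}$$

with $s=1.832$, $A=6.10$, $U=19.25$, and $W_\times=21.14$. The inequalities below are derived for Eqs. (1) and (2).

### A. Gamow-Teller and Fermi strengths

A state at excitation energy $E^*$ has $\omega=Q+E^*-m_e$, where $Q=0.090$ MeV for ¹³⁶Xe [10]. The lowest $1^+$ state, at 0.589 MeV [11], implies $\omega\ge\omega_0=0.16$. The neutron separation energy of 6.828 MeV corresponds to $\omega_n=6.41$, and the isobaric analog state at 13.386 MeV to $\omega_F=12.97$ [2].

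The analog state carries the Fermi strength $N-Z$, which averages to $B_F=27.8$ over the two isotopes. We use the same $\omega_F$ for ¹³⁴Xe, where it differs by 0.05 MeV.

We consider three classes of GT distribution.

- **Class I** contains every nonnegative distribution.
- **Class II** contains every distribution that reproduces the exclusive pinched-thermal cross sections in Table II of Ref. [2]. Averaged over isotopes, these are $0.174\times10^{-40}$ cm² to bound states and $0.196\times10^{-40}$ cm² with neutron emission.
- **Class III** contains every distribution in which at least half of the Ikeda sum $3(N-Z)$ has its centroid no more than 2 MeV above the analog state. With $g_A=1.26$, this is a strength of at least 66.2 with centroid $\bar\omega\le14.97$.

Class III expresses charge-exchange systematics. About 50–60% of the sum is typically found below 20 MeV [13], and the empirical splitting $26A_{\rm nuc}^{-1/3}-18.5(N-Z)/A_{\rm nuc}$ MeV [14] places the resonance 1.2–1.5 MeV above the analog state. This class is a hypothesis for xenon. Class I remains valid even if the deficits reported in Ref. [5] mean that the resonance contributes nothing.

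### B. Other neutrino interactions in nEXO

As in Ref. [2], the rates include $\nu_e$–$e^-$ scattering. Its cross section per atom is 0.05, 0.06, and $0.08\times10^{-40}$ cm² at mean energies of 9.5, 12, and 15.6 MeV. In the spectral analysis we treat electron scattering as a known background, since much larger detectors will measure the same recoil spectrum.

Inelastic neutral-current events are not counted in the rates. Those that emit neutrons are canceled by the weights of Sec. IV A. Those that excite bound xenon states deposit less than 8.6 MeV and can be removed by an energy cut.

### C. Comparison of inclusive cross section predictions

The benchmark of Ref. [2] assigns each flavor a total energy $\varepsilon=5\times10^{52}$ erg and the spectrum

$$f(E)=\frac{E^\alpha e^{-E/T}}{\Gamma(\alpha+1)\,T^{\alpha+1}},\qquad T=\frac{\langle E\rangle}{\alpha+1},\qquad \alpha=2.5. \tag{3}$$

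The mean energies are 9.5 MeV for $\nu_e$ and 15.6 MeV for $\nu_x$, giving $N_\nu=3.285\times10^{57}$ and $2.00\times10^{57}$ neutrinos.

Reference [2] takes the $\nu_e$ spectrum to arrive unchanged. We treat these spectra as emitted, as Ref. [4] does with the same parameters. The $\nu_e$ fluence at Earth is then $pF_e+(1-p)F_x$. Adiabatic conversion gives $p=0.022$ for normal ordering and $p=0.30$ for inverted ordering [15]. Because the neutrinos arrive as incoherent mass eigenstates, $p$ cannot exceed $|U_{e1}|^2=0.68$ in the absence of Earth matter effects.

Define the response to unit strength,

$$r(\omega)=\int K(E-\omega)f(E)\,dE,\qquad \langle\sigma\rangle_{\rm CC}=c\int r\,dS. \tag{4}$$

Table I lists the values needed. Appendix B proves that $r$ is decreasing and convex, and that the ratio $r_x/r_e$ of the $\nu_x$ and $\nu_e$ responses is nondecreasing in $\omega$.

**Table I.** The response $r(\omega)$ in MeV².

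| $\omega$ (MeV) | $\langle E\rangle=9.5$ MeV | 12 MeV | 15.6 MeV |
|---|---|---|---|
| 0.16 | 439 | 656 | 998 |
| 6.41 | 136.5 | 272 | 527 |
| 12.97 | 28.8 | 85.3 | 230.3 |
| 14.97 | 17.1 | 57.8 | 174.6 |

The cross sections that follow are in units of $10^{-40}$ cm². For class I, positivity allows us to discard the GT strength and keep only the Fermi and electron-scattering terms:

$$\langle\sigma\rangle_e\ge0.128+0.05=0.178,\qquad \langle\sigma\rangle_x\ge1.024+0.08=1.104. \tag{5}$$

For class II, $\langle\sigma\rangle_e=0.42$. The Fermi transition supplies 0.128 of the neutron-emitting cross section, which leaves 0.068 from strength at $\omega\ge\omega_n$. The bound-state part comes from $\omega\ge\omega_0$. Since $r_x/r_e$ is nondecreasing,

$$\langle\sigma\rangle_x\ge0.174\,\frac{998}{439}+0.068\,\frac{527}{136.5}+1.104=1.76. \tag{6}$$

For class III, Jensen's inequality bounds the GT term below by $66.2\,c\,r(14.97)$:

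$$\langle\sigma\rangle_e\ge0.178+0.181=0.359,\qquad \langle\sigma\rangle_x\ge1.104+1.849=2.95. \tag{7}$$

Each component yields $Y=0.1784\,(N_\nu/10^{57})\langle\sigma\rangle$ interactions at 10 kpc. The distance at which one interaction is expected, which is the criterion of Ref. [2], is

$$d_1=10\ \mathrm{kpc}\,\sqrt{pY_e+(1-p)Y_x}. \tag{8}$$

**Table II.** Lower bounds on the yields and on $d_1$ (kpc). Distances are rounded down, except the value in parentheses, which is the result of Ref. [2].

| Class | $Y_e$ | $Y_x$ | $p=1$ | $p=0.68$ | Inverted | Normal |
|---|---|---|---|---|---|---|
| I | 0.104 | 0.394 | 3.2 | 4.4 | 5.5 | 6.2 |
| II | 0.246 | 0.628 | (5.0) | 6.0 | 7.1 | 7.8 |
| III | 0.210 | 1.05 | 4.5 | 6.9 | 8.9 | 10.1 |

For either ordering, the benchmark distance of 5.0 kpc is exceeded with no GT strength at all. In class III the bound also exceeds the largest distance found in Ref. [2] and passes the Galactic Center.

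The gain depends on the $\nu_x$ spectrum being harder than the $\nu_e$ spectrum. For $\langle E\rangle_x=12$ MeV, the same steps give 4.4, 6.1, and 6.9 kpc with normal ordering.

## IV. Calibration and event reconstruction

A lower bound on the cross section suffices to establish a reach, but a flux measurement also needs an upper bound. Solar neutrinos cannot provide a tight one for the inclusive process.

To see this, take the distribution that saturates Eq. (6). Its CC cross section is 1.68, and it uses only 5.6 of the 132.4 units of GT strength in the full Ikeda sum. Placing the rest at $\omega=14.97$, at the end of the ⁸B spectrum, has a negligible effect on solar rates. It raises the supernova cross section to 5.2, a factor of 3.1. This ambiguity lies entirely in the neutron-emitting channels.

### A. Neutron-tag weights

Let $R_n(V)$ be the expected spectrum of prompt visible energy $V$ for reconstructed events that emit $n$ neutrons. Nothing is assumed about $R_n$ for $n\ge1$, so these spectra may include forbidden transitions and any deexcitation scheme.

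We assume that each neutron is tagged independently with known probability $\eta$. An event with $k$ tags is given the weight

$$w=(-\kappa)^k,\qquad \kappa=\frac{1-\eta}{\eta}=1.98. \tag{9}$$

This is the inverse Bernoulli transformation used to correct for losses in photon counting [16]. Averaging over the binomial distribution of $k$ gives

$$\mathrm E[w\,|\,n]=(1-\eta-\eta\kappa)^n=\delta_{n0},\qquad \mathrm E[w^2|\,n]=(1-\eta+\eta\kappa^2)^n=\kappa^n. \tag{10}$$

For a function $h$ of the visible energy, define $X[h]=\sum_i w_i\,h(V_i)$. The events form a Poisson process, so Campbell's theorem [17] gives

$$\mathrm E\,X[h]=\int hR_0\,dV,\qquad \mathrm{Var}\,X[h]=\int h^2\sum_{n\ge0}\kappa^nR_n\,dV. \tag{11}$$

The weighted spectrum is therefore an unbiased estimate of the neutron-free spectrum at any sample size.

No unbiased estimator has smaller variance when the $R_n$ are unrestricted. For binned data with a finite maximum multiplicity, the counts in each bin and tag class are independent Poisson variables. Their means are an invertible triangular transformation of the $R_n$ and so fill an open set. The counts are thus complete and sufficient, and the Lehmann–Scheffé theorem [18] applies.

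The cancellation is also stable against errors in $\eta$. A neutron whose true tag probability is $\eta'$ contributes a factor $1-\eta'/\eta$ to the mean weight. If $|\eta'/\eta-1|\le\delta\le1$ for all neutron energies and positions, the bias is at most $\delta\int|h|\sum_{n\ge1}R_n\,dV$.

### B. Solar calibration

Consider ¹³⁶Xe, and assume that neutron-free CC events come from bound states of ¹³⁶Cs. This agrees with Ref. [2], where the bound and neutron-emitting channels add up to the inclusive cross section. For contained events $V=E-Q$, and the $\nu_e$ fluence $\phi$ satisfies

$$R_0(E-Q)=N_T\,\xi\,\phi(E)\,\sigma_0(E),\qquad \sigma_0(E)=c\int_{\omega_0}^{\omega_n}K(E-\omega)\,dS(\omega). \tag{12}$$

Applying the same weights to solar events, for which $\phi$ is known, measures $\sigma_0$ over the ⁸B range. Every transition in Eq. (12) is already open at 7 MeV.

Exact solar data determine $\sigma_0$ at all energies. Between 7 and 15 MeV, $\sigma_0=cA\int(E-\omega)^s\,dS$. This expression is analytic for $E>\omega_n$, so its values on any interval fix its expansion

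$$cA\,E^s\sum_{j\ge0}\binom{s}{j}\left(-\frac1E\right)^{j}\int_{\omega_0}^{\omega_n}\omega^j\,dS. \tag{13}$$

Because $s$ is not an integer, no binomial coefficient vanishes. All moments of the bound strength are then fixed, and a measure on a bounded interval is determined by its moments.

A practical measurement needs a stable version of this statement, and two energies are enough. Define $\omega_*\in[\omega_0,\omega_n]$ and the extrapolation $\sigma_*$ by

$$\left(\frac{9-\omega_*}{12-\omega_*}\right)^{s}=\frac{\sigma_0(9)}{\sigma_0(12)},\qquad \sigma_*(E)=\sigma_0(12)\,\frac{K(E-\omega_*)}{K(12-\omega_*)}. \tag{14}$$

Appendix C proves that, for every strength distribution and all $E\ge12$ MeV,

$$\beta(E)\,\sigma_*(E)\le\sigma_0(E)\le1.183\,\sigma_*(E). \tag{15}$$

Here $\beta=1$, except for $21.3<E<27.6$ MeV. In that band the Coulomb prescription changes form, and we obtain $\beta=0.88$. Outside it, the worst-case error about the center of the interval is 8.4%.

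## V. Reconstructing the supernova neutrino spectrum

Combining Eqs. (12) and (15) gives

$$\frac{\phi_*(E)}{1.183}\le\phi(E)\le\frac{\phi_*(E)}{\beta(E)},\qquad \phi_*(E)=\frac{R_0(E-Q)}{N_T\,\xi\,\sigma_*(E)}. \tag{16}$$

Both $R_0$ and $\sigma_*$ are measured in the detector itself. Below 12 MeV, the solar measurement of $\sigma_0$ is used directly. No spectral form is assumed, so Eq. (16) also covers the mixed spectra produced by flavor conversion.

### A. Fitting procedure

For a pinched-thermal fit, write $\phi=\exp(\boldsymbol\theta\cdot\mathbf t)$ with $\mathbf t=(1,\ln E,E)$, and assign each event the energy $V_i+Q$. We maximize the weighted log-likelihood

$$L(\boldsymbol\theta)=\boldsymbol\theta\cdot X[\mathbf t]-\int R_0(V;\boldsymbol\theta)\,dV. \tag{17}$$

The data enter linearly, so the Hessian is $-J$ with $J=\int\mathbf t\,\mathbf t^{\mathsf T}R_0\,dV$. Thus $L$ is strictly concave and has at most one maximum, despite the negative weights.

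By Eq. (11), the gradient has zero mean at the true parameters for any neutron-emitting cross section. Given $\sigma_0$, the fit is therefore consistent. Its large-sample covariance is $J^{-1}MJ^{-1}$, where $M=\int\mathbf t\,\mathbf t^{\mathsf T}\sum_n\kappa^nR_n\,dV$.

### B. Expected precision

With $N_n=\int R_n\,dV$, Eq. (11) gives the relative error on the neutron-free yield,

$$\Delta=\frac{\sqrt{N_0+\kappa N_1+\kappa^2N_2}}{N_0}. \tag{18}$$

**Table III.** Reconstructed CC events and the error $\Delta$ in nEXO at 0.2 kpc, from the fluxes and cross sections of Ref. [2] with no energy cut. The same values apply to a 300-metric-ton detector at 1.6 kpc. The error is proportional to distance.

| Flux | $N_0$ | $N_1$ | $N_2$ | $\Delta$ ($\eta=0.336$) | $\Delta$ ($\eta=0.8$) |
|---|---|---|---|---|---|
| GKVM | 282 | 1071 | 8 | 18% | 8% |
| Livermore | 331 | 635 | 1 | 12% | 7% |
| Pinched thermal | 220 | 247 | 0 | 12% | 8% |

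Throughout the 0.5-kpc fitting range of Ref. [2], $\Delta$ is at most 30–44%. This statistical error replaces the factor-of-three ambiguity of the inclusive yield.

The statistical error of the calibration can be estimated as follows. For $\omega_*\approx2$, Eq. (14) gives

$$d\ln\sigma_*(20)=2.04\,d\ln\sigma_0(12)-1.04\,d\ln\sigma_0(9). \tag{19}$$

The ⁸B capture rate is about 1.4 per metric ton of ¹³⁶Xe per year (Table III of Ref. [10]). We approximate the ⁸B spectrum by $E^2(15.1-E)^{2.75}$ [19]. About 47% and 26% of the captures then fall in 3-MeV windows centered at 9 and 12 MeV.

Ten years of data give roughly 3,250 reconstructed captures in a 300-metric-ton detector, for an error of about 8%. In nEXO the error is about 60%. For nEXO, $\sigma_0$ is better obtained by extending the charge-exchange strengths [20] from 4.5 to 6.83 MeV. With the weights of Eq. (9), no strength above that energy is needed.

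The weighting improves accuracy but does not extend the statistical range of the fit. That range grows only through the rates of Table II. With normal ordering, the event count that Ref. [2] obtains at 0.5 kpc is reached at 0.78 kpc or more in class II, and at 1.0 kpc or more in class III.

### C. Future modeling improvements

Table II and Eq. (15) share the allowed approximation with Ref. [2], while Eq. (11) does not depend on it. Finite momentum transfer lowers the allowed rates and introduces forbidden transitions, as recently calculated for argon [21]. As a rough estimate, Fermi events from the $\nu_x$ spectrum have an effective momentum transfer $q\approx41$ MeV. For an rms radius of 5.5 fm, the factor $(1-q^2\langle r^2\rangle/6)^2$ is about 0.6. This alone would lower the class I distance from 6.2 to about 5 kpc. Corrections of the same kind apply to the other classes, to Ref. [2], and to the extrapolation in Eq. (14).

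Three further effects need study before Eq. (16) is applied to data.

- **Detector response.** The tag probability, efficiency, and energy response must be calibrated. A 3% relative error in $\eta$ biases the yields of Table III by 3–11%.
- **Neutron-free decays of unbound states.** Allowing $\gamma$ decay just above threshold, by widening the interval to $0\le\omega\le7$, changes 1.183 to 1.27. Direct proton emission from the analog state would have to be vetoed or subtracted.
- **The second isotope.** In the model of Ref. [2], ¹³⁴Xe supplies 7–9% of the bound-state events. It has a different $Q$ value and must be corrected for separately.

## VI. Conclusion

We have bounded nEXO's supernova electron-neutrino rate over classes of GT distributions. With flavor conversion and normal ordering, the benchmark reach of 5.0 kpc becomes at least 7.8 kpc for the same nuclear input. It is at least 6.2 kpc for any GT distribution and at least 10.1 kpc under charge-exchange systematics.

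Within the allowed approximation and the stated detector assumptions, the spectrum can be reconstructed without a calculated strength distribution or a stopped-pion measurement. Neutron-tag weights remove the transitions that solar neutrinos cannot reach, and two solar rates bound the cross section for the rest. The cost is statistical. A higher neutron-tag probability would reduce it, and the fully self-calibrated measurement is best suited to a detector of a few hundred metric tons.

## Appendix A: Phase space and response integrals

For the daughter nucleus, $Z\alpha_{\rm em}=0.40135$, $\gamma=\sqrt{1-(Z\alpha_{\rm em})^2}=0.91592$, and $R=6.171$ fm. The Fermi function is

$$F=2(1+\gamma)(2p_eR)^{2\gamma-2}e^{\pi y}\,\frac{|\Gamma(\gamma+iy)|^2}{\Gamma(2\gamma+1)^2},\qquad y=\frac{Z\alpha_{\rm em}W}{p_e}.$$

For relativistic electrons, $e^{\pi y}=3.529$, $|\Gamma(\gamma+iy)|^2=0.8396$, and $\Gamma(2\gamma+1)^2=2.966$. In MeV units, $(2R)^{2\gamma-2}=1.594$. Hence $p_eWF=6.10\,W^{2\gamma}$. This power law, due to Bethe and Bacher [22], holds to about 1% down to threshold.

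The effective momentum form is $(W+U)^2$ with $U=3Z\alpha_{\rm em}/2R=19.25$ MeV. The two forms cross at 21.14 MeV. Extending $K$ from $W=m_e$ to $W=0$ changes Table I by less than 0.1%.

Table I was evaluated by hand with the trapezoid rule at $W=3,6,9,\ldots$ MeV. The leading corrections at $W=0$ and $W_\times$ were included and are at most about 0.3%. For example, for $\omega=12.97$ and $\langle E\rangle=15.6$ MeV, the first ten terms are 6.2, 17.4, 27.0, 32.1, 32.7, 30.1, 25.6, 18.8, 13.3, and 9.2. The remaining terms sum to 18.1, and the correction is $-0.2$. Rounding in the tables of Ref. [2] affects the class II distances by about 1%.

## Appendix B: Monotonicity and convexity of the response

The first argument is standard in the theory of total positivity [23]. Each branch of $\ln K$ is concave, and its slope falls from 0.087 to 0.050 at $W_\times$, so $K$ is log-concave. For $\omega'>\omega$, the ratio $a(E)=K(E-\omega')/K(E-\omega)$ is therefore nondecreasing on $E>\omega$. So is $b(E)=f_x(E)/f_e(E)$.

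Two nondecreasing functions have nonnegative covariance under any probability distribution. Using the density $K(E-\omega)f_e(E)/r_e(\omega)$,

$$\frac{r_x(\omega')}{r_e(\omega')}=\frac{\langle ab\rangle}{\langle a\rangle}\ge\langle b\rangle=\frac{r_x(\omega)}{r_e(\omega)}.$$

The response decreases with $\omega$ because $K$ is increasing. For convexity, note that $K$ and $K'$ vanish at zero, that $K''\ge5.5$ on $(0,W_\times)$, and that $K''=2$ above $W_\times$. At $W_\times$, $K'$ drops by 60.6. Thus

$$r''(\omega)\ge5.5\int_6^{W_\times}f(\omega+W)\,dW-60.6\,f(\omega+W_\times).$$

For the spectra considered, $f(6)/f(W_\times)\ge1.28$. Since $f$ is log-concave, it follows that $f(\omega+W)\ge f(\omega+W_\times)$ for $\omega\ge0$ and $6\le W\le W_\times$. Therefore $r''\ge(83-60.6)\,f(\omega+W_\times)>0$.

## Appendix C: Bound on the solar extrapolation

Define

$$u=\frac1{12-\omega},\qquad v=(1-3u)^s,\qquad d\mu=\frac{c\,K(12-\omega)\,dS}{\sigma_0(12)}.$$

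Then $\mu$ is a probability measure on $[\omega_0,\omega_n]$, and Eq. (14) states that $\int v\,d\mu=v_*$. A star denotes evaluation at $\omega_*$. For $E\ge12$ MeV,

$$\frac{\sigma_0(E)}{\sigma_0(12)}=\int\min(G_1,G_2)\,d\mu,\qquad \frac{\sigma_*(E)}{\sigma_0(12)}=\min(G_{1*},G_{2*}),$$

where the two branches of $K$ give

$$G_1=[1+(E-12)u]^s,\qquad G_2=A^{-1}u^{s-2}(1+Du)^2,\qquad D=E-12+U.$$

**Lower bound.** The function $G_1$ is increasing and convex in $u$. For $G_2$, set $z=Du>1$. Up to positive factors, its first two derivatives are

$$(s-2)+2(s-1)z+sz^2\qquad\text{and}\qquad 0.196-0.280z+1.524z^2,$$

and both are positive. Since $u=(1-v^{1/s})/3$ is convex in $v$, both $G_j$ are convex in $v$. Jensen's inequality gives $\int G_j\,d\mu\ge G_{j*}$.

For $E\le21.3$ or $E\ge27.6$ MeV, one branch applies on the whole interval, so $\beta=1$. In between, the ratio $(W+U)^2/(AW^s)$ decreases with $W$. It equals 0.894 at $W=24.7-\omega_0$ and $1/0.888$ at $W=24.7-\omega_n$. Hence $\min(G_1,G_2)\ge0.88\,G_1$ for $E\le24.7$ MeV, and $\min(G_1,G_2)\ge0.88\,G_2$ for $E\ge24.7$ MeV. This gives $\beta=0.88$.

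**Upper bound.** The convex function $g(v)=(3u)^s=(1-v^{1/s})^s$ has endpoints $(v,g)=(0.24432,\,0.31979)$ and $(0.58552,\,0.08087)$. It lies below its chord,

$$g\le0.4909\,(1-v/v_0),\qquad v_0=0.7010.$$

For any $0<\lambda<1$, convexity of the $s$th power applied to $v^{1/s}+g^{1/s}=1$ gives $1\le\lambda^{1-s}v+(1-\lambda)^{1-s}g$. Choosing $\lambda^{s-1}=v_0$ yields

$$g\ge0.4152\,(1-v/v_0).$$

Integrating the first inequality and applying the second at $v_*$ gives

$$\int u^s\,d\mu\le C\,u_*^s,\qquad C=1.183.$$

For $G_1$, Minkowski's inequality then gives

$$\int G_1\,d\mu\le\left[1+(E-12)\,C^{1/s}u_*\right]^s\le C\,G_{1*}.$$

The function $G_2$ is a positive combination of $u^s$, $u^{s-1}$, and $u^{s-2}$. Hölder's inequality gives $\int u^{s-1}d\mu\le C\,u_*^{s-1}$. The largest and smallest values of $u$ differ by a factor of 2.118, so

$$u^{s-2}\le2.118^{\,2-s}\,u_*^{s-2}=1.135\,u_*^{s-2}\le C\,u_*^{s-2}.$$

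Thus $\int G_2\,d\mu\le C\,G_{2*}$ as well. Finally,

$$\int\min(G_1,G_2)\,d\mu\le\min_j\int G_j\,d\mu\le C\min(G_{1*},G_{2*}),$$

which completes the proof of Eq. (15).
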